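\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\n{\mathfrak{n}}
\def\eps{\varepsilon}
\def\re{\operatorname{Re}}

\begin{document}

\title[Convolution operators for non-commutative group laws]{Hypercyclic behavior of convolution operators\\ for non-commutative group laws on $\C^N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the connected Stein Lie groups $G$ to which the hypercyclicity theorem of Godefroy and Shapiro and the existence theorem of Malgrange extend. All non-trivial convolution operators on $H(G)$ are hypercyclic if and only if $G$ is simply connected and solvable, that is, if and only if $G$ is $\C^N$ with an arbitrary holomorphic group law. All non-zero convolution operators are surjective if and only if $G$ is simply connected and nilpotent. In this last case the non-trivial ones are also chaotic and strongly mixing in the Gaussian sense.
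\end{abstract}

\maketitle

\section*{Introduction}

An operator $T$ on a separable Fr\'echet space is {\it hypercyclic} when it has a dense orbit. It is {\it weakly mixing} when $T\oplus T$ is hypercyclic, and {\it chaotic} when it is hypercyclic and its periodic points are dense.

Two classical theorems describe the convolution operators on $H(\C^N)$, that is, the operators commuting with all translations. Malgrange \cite{Mal} proved that the non-zero ones are surjective. Godefroy and Shapiro \cite{GS} proved that those which are not multiples of the identity are hypercyclic, and even chaotic. The second theorem was later strengthened to frequent hypercyclicity and to mixing with respect to a Gaussian measure \cite{BGE,BM,MPS14}, and it was carried over to functions of infinitely many variables, see for instance \cite{FM,MPS14}.

Outside this class, research has concentrated on particular families of operators. Aron and Markose \cite{AM} considered $f\mapsto f'(\lambda z+b)$, and further families on $H(\C)$ appear in \cite{BGLR,Kim,MOW}. Muro, Pinasco and Savransky \cite{MPS} studied the operators $C_\phi\circ D^\alpha$ on $H(\C^N)$, where $C_\phi$ is composition with an affine map. They found that if one coordinate of a diagonal automorphism $\phi$ is a translation, then $C_\phi\circ D^\alpha$ is hypercyclic whatever the other parameters are.

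Our starting point is that many of these operators do commute with translations, once addition in $\C^N$ is replaced by a non-commutative group law (Remark \ref{link}). This raises the question of which complex Lie groups satisfy the two classical theorems. The usual proofs depend on commutativity: exponentials are eigenvectors, and the Laplace transform turns convolution into a pointwise product. Already for the Heisenberg law on $\C^3$, the convolution operator
$$
f\longmapsto \frac{\partial f}{\partial z}(x+1,y,z)+\frac{\partial f}{\partial z}(x,y+1,z+x)
$$
annihilates every character of the group.

There is related work on non-commutative groups. Analytic solutions of invariant equations were studied by Cerezo \cite{Cer} on compact and reductive groups, and by Baouendi and Rothschild \cite{BR}. Garncarek \cite{Gar} excluded zero divisors among compactly supported measures on simply connected supersolvable groups. The dynamics of weighted translations and of Fourier multipliers on $L^p$ spaces is treated in \cite{CC,RS}. We know of no earlier version of either classical theorem that covers all convolution operators on $H(G)$ for a non-commutative connected Stein group $G$.

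In Section 2 we prove the estimate that replaces commutativity. The Laplace transform turns convolution into a twisted product $f\star g$ of Moyal type. We show that $\log|f\star g|$ is close to $\log|f|+\log|g|$ outside a small set, provided that the twist is small compared with the growth of $f$ and $g$.

In Section 3 we prove that, for {\it every} holomorphic group law on $\C^N$, all non-trivial convolution operators are hypercyclic, and that no other connected Stein group has this property (Theorem \ref{solvable}). In Section 4 we prove that Malgrange's theorem holds exactly for the simply connected nilpotent groups, and that for them all non-trivial convolution operators are chaotic and strongly mixing in the Gaussian sense (Theorem \ref{nilpotent}). The dynamical statements pass to smooth functions on real Lie groups (Corollary \ref{real}).

\section{Preliminaries}

We collect here the notation and the known results that will be used.

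\begin{definition}\rm
An operator $T$ is {\it strongly mixing in the Gaussian sense} if it preserves a Gaussian probability measure $P$ of full support such that $P(A\cap T^{-n}B)\to P(A)P(B)$ for all Borel sets $A,B$.
\end{definition}

Such an operator is topologically mixing and frequently hypercyclic. The next criterion is a special case of \cite[Theorem 1.1]{BM}.

\begin{theorem}[Bayart, Matheron]\label{BM}
Let $T$ be an operator on a complex separable Fr\'echet space. If, for every dense set $D\subset\T$, the spaces $\ker(T-z)$, $z\in D$, span a dense subspace, then $T$ is strongly mixing in the Gaussian sense.
\end{theorem}

We also need the standard surjectivity criterion \cite[26.1]{MV}.

\begin{theorem}\label{onto}
An operator on a Fr\'echet space is surjective if and only if the preimage of every bounded set under its transpose is bounded.
\end{theorem}

By a {\it Stein group} we mean a connected complex Lie group $G$ of dimension $N\ge1$ which is a Stein manifold. For $\nu$ in the dual space $H'(G)$ and a compact set $K$, put
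$$\|\nu\|_K=\sup\{|\nu(f)|:\ \textstyle\sup_K|f|\le1\}.$$
When this number is finite, $\nu$ is represented by a measure on $K$ with that total variation. A subset of $H'(G)$ is bounded if and only if some $\|\cdot\|_K$ is bounded on it.

\begin{definition}\rm
A {\it convolution operator} on $H(G)$ is a continuous linear operator that commutes with all left translations. It is {\it non-trivial} if it is not a multiple of the identity.
\end{definition}

These are precisely the operators $T_\mu f(g)=\int f(gg')\,d\mu(g')$ with $\mu\in H'(G)$, and $T_\mu$ is trivial only when $\mu\in\C\delta_e$. We write $\nu*\mu=\nu\circ T_\mu$, and $\mu^n$ for convolution powers. Then $T_{\nu*\mu}=T_\nu T_\mu$ and $\|\nu*\mu\|_{KK'}\le\|\nu\|_K\|\mu\|_{K'}$.

A connected Lie group is diffeomorphic to the product of a maximal compact subgroup and a Euclidean space, and non-trivial complex semisimple groups have non-trivial compact subgroups. Together with the Levi decomposition and canonical coordinates of the second kind, this shows that three conditions on a Stein group are equivalent: it is torsion-free; it is simply connected and solvable; it is biholomorphic to $\C^N$.

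Two families of groups will serve as models. Let $d\ge3$ and let $\n$ be the space of strictly upper triangular $d\times d$ matrices. For $t\in\C^d$ put $(\alpha_tx)_{ij}=e^{t_i-t_j}x_{ij}$. We denote by $S_d$ the space $\C^d\times\n$ with the law
\begin{equation}\label{law}
(t,x)(t',x')=(t+t',\ x+\alpha_tx'+x\,\alpha_tx').
\end{equation}
It is the universal cover of the group of invertible upper triangular matrices, through $(t,x)\mapsto(I+x)e^{\operatorname{diag}t}$. The subgroup $U_d=\{t=0\}$ is the unitriangular group. On both groups $\|\cdot\|_R$ refers to the closed polydisc of radius $R$.

\begin{proposition}\label{reduction}
Every simply connected solvable complex Lie group is a closed complex subgroup of some $S_d$, and of some $U_d$ if it is nilpotent. Moreover, let $G$ be a closed connected complex subgroup of a Stein group $G_1$, and let $\mu\in H'(G)$. If $T_\mu$ is surjective, weakly mixing, chaotic or strongly mixing in the Gaussian sense on $H(G_1)$, then it has the same property on $H(G)$.
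\end{proposition}

\begin{proof}
The theorems of Ado, Lie and Engel embed the Lie algebra. Connected Lie subgroups of a simply connected solvable group are closed and simply connected \cite[Section 3.18]{Var}. For the last assertion, the restriction $H(G_1)\to H(G)$ intertwines the two operators, and it is onto by Cartan's Theorem B.
\end{proof}

In $\C^m$ we write $z\cdot w=\sum z_jw_j$. The Euclidean norm is $|z|$, the open ball of radius $r$ about $0$ is $B_r$, and the norm of $L^1(B_1)$ is $\|\cdot\|_{L^1}$. The letter $C$ stands for constants that depend only on the dimension.

\begin{lemma}\label{facts}
$a)$ Let $\rho\ge1$. If $u$ is plurisubharmonic on $B_{\rho+1}$, $u\le\Lambda$ and $\sup_{B_1}u\ge-\Lambda$, then $\|u\|_{L^2(B_\rho)}\le C_\rho\Lambda$.

$b)$ A sequence of plurisubharmonic functions $u_k$ on $\C^m$, locally uniformly bounded above, has a subsequence that either tends to $-\infty$ locally uniformly or converges in $L^1_{loc}$ to a plurisubharmonic function $u$. In the second case $\limsup_k\sup_K(u_k-\psi)\le\sup_K(u-\psi)$ along the subsequence, for $K$ compact and $\psi$ continuous (Hartogs' lemma).

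$c)$ An entire function $F$ with $|F(w)|\le Me^{\rho|w|}$ is the Laplace transform of a measure of total variation at most $CM$ on the polydisc of radius $3\rho$.
\end{lemma}

For $a)$ and $b)$ see \cite[Sections 3.2 and 4.1]{Hor}. Part $c)$ follows from the Hahn--Banach theorem and the Cauchy estimates, which give $|\partial^\beta F(0)|\le M(e\rho)^{|\beta|}$.

\section{Twisted products of entire functions}

Let $m\ge2$. Split the coordinates as $\C^m=V'\times V''$, $z=(z',z'')$, where $V'=0$ is allowed. A {\it symbol} is an entire function $f$ such that
$$f(z',z'')=\int e^{z''\cdot y}\,d\nu_{z'}(y)$$
for some compactly supported measures $\nu_{z'}$ on $V''$. Fix linear maps $A_z:V''\to\C^m$ that depend affinely on $z$, and a number $h>0$ with $\|A_z\|\le h$ for $z\in B_2$. The {\it twisted product} of two symbols is
$$
f\star g(z)=\int e^{z''\cdot y}g(z+A_zy)\,d\nu_{z'}(y).
$$
It equals $fg$ when $A_z\equiv0$. We will evaluate it by a stationary phase argument, at points where $\log|f|$ and $\log|g|$ are touched from above by paraboloids. The first lemma says that most points are of this kind. It is a variant of well-known estimates from elliptic theory, compare \cite{CaCa,Ste}.

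\begin{lemma}\label{good}
Let $u\le1$ be plurisubharmonic on $B_8\subset\C^m$, with $\sup_{B_1}u\ge-1$, and let $M\ge1$. There are a set $E\subset B_2$ with $|B_2\setminus E|\le C/M$ and a map $p:E\to\C^m$ such that $u$ and $p$ are bounded by $CM$ and $CM$-Lipschitz on $E$, and
\begin{equation}\label{touch}
u(z+w)\le u(z)+\re\, p(z)\cdot w+CM|w|^2\qquad(z\in E,\ z+w\in B_8).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Gamma(z)=|z|^{2-2m}$. By Lemma \ref{facts} $a)$ and the Riesz decomposition, $u=u_0-\Gamma*\tau$ on $B_6$. Here $\tau$ is a positive measure on $B_6$ of mass at most $C$, and $u_0$ is harmonic with $\|u_0\|_{C^2(B_4)}\le C$. Let $E$ be the set of $z\in B_2$ such that, for all $\rho>0$,
$$
\tau(z+B_\rho)\le M\rho^{2m},\qquad \Big\|\int_{|z-y|\ge\rho}D^2\Gamma(z-y)\,d\tau(y)\Big\|\le M.
$$
The Hardy--Littlewood maximal function and the maximal singular integrals are of weak type $(1,1)$ \cite[Chapters I and II]{Ste}, and these estimates extend to finite measures by regularization. Hence $|B_2\setminus E|\le C/M$. For $z\in E$ and $j=1,2$, summing over dyadic annuli gives
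$$
\int_{|z-y|<\rho}\frac{d\tau(y)}{|z-y|^{2m-j}}\le CM\rho^j,\qquad \int_{|z-y|\ge\rho}\frac{d\tau(y)}{|z-y|^{2m+1}}\le \frac{CM}\rho.
$$
Define $p(z)$ by $\re\, p(z)\cdot w=Du_0(z)w-\int D\Gamma(z-y)w\,d\tau(y)$. Then $|u(z)|,|p(z)|\le CM$, which already gives \eqref{touch} for $|w|\ge1$. For $|w|\le1$ we need
$$
\int\big[\Gamma(z+w-y)-\Gamma(z-y)-D\Gamma(z-y)w\big]d\tau(y)\ge-CM|w|^2.
$$
On $|z-y|<2|w|$ we discard the first term, which is positive, and estimate the other two by the bounds above. On $|z-y|\ge2|w|$ we use Taylor's formula. The second order term is controlled by the definition of $E$, and the remainder is at most $C|w|^3|z-y|^{-2m-1}$. This proves \eqref{touch}, which in turn shows that $u$ is $CM$-Lipschitz on $E$.

Finally, take $z_1,z_2\in E$ with $\rho=|z_1-z_2|\le1$, and let $P_1,P_2$ be the paraboloids that \eqref{touch} provides at these points. The function $P_1-P_2$ is affine and non-negative at $z_2$. So the mean of $(P_1-P_2)^+$ over $z_1+B_{2\rho}$ is at least $\rho|\nabla(P_1-P_2)|/C$. Since $u\le P_1-(P_1-P_2)^+$, the sub-mean value inequality at $z_1$ yields $|\nabla(P_1-P_2)|\le CM\rho$. Therefore $|p(z_1)-p(z_2)|\le CM\rho$.
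\end{proof}

\begin{proposition}\label{key}
There is $c\in(0,1)$, depending only on $m$, with the following property. Let $\Lambda\ge1$, $r\ge8$ and $\eps:=h\Lambda\le c$. Suppose that the symbols $f$ and $g$ satisfy
\begin{itemize}
\item[(i)] $\log|f(z)|\le\Lambda+\min\{\Lambda|z''|^2,\ cr|z''|/h\}$ whenever $|z'|\le8$;
\item[(ii)] $\log|g|\le\Lambda$ on $B_r$;
\item[(iii)] $\sup_{B_1}\log|f|\ge-\Lambda$ and $\sup_{B_1}\log|g|\ge-\Lambda$.
\end{itemize}
Then, on $B_1$ and outside a set of measure at most $C\eps^{1/3}$,
$$\big|\log|f\star g|-\log|fg|\big|\le C(1+\eps^{1/3}\Lambda).$$
\end{proposition}

\begin{proof}
The constants $C$ below do not depend on $c$. Put $M=\eps^{-1/3}$ and $\gamma=c^{2/3}$, so that $M\eps\le\gamma$. Up to a fixed factor, Lemma \ref{good} applies to $\Lambda^{-1}\log|f|$ and $\Lambda^{-1}\log|g|$. It gives sets $E_f,E_g$ and maps $p=(p',p'')$ and $q$. We extend these maps to $\C^m$, keeping them bounded by $CM$ and $CM$-Lipschitz.

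For $z\in B_1$ consider the system
$$
\eta=z+(0,\Lambda A_z^{t}q(\theta)),\qquad \theta=z+\Lambda A_zp''(\eta).
$$
For small $c$ the contraction principle gives a unique solution. The maps $z\mapsto\eta-z$ and $z\mapsto\theta-z$ are bounded by $CM\eps$ and $CM\eps$-Lipschitz. Thus $z\mapsto\eta$ and $z\mapsto\theta$ take values in $B_2$ and have $2$-Lipschitz inverses. It follows that, outside a set of measure $C/M$, we have $z,\eta\in E_f$ and $z,\theta\in E_g$.

Fix such a point $z$. Write $A=A_z$, $P=\Lambda p''(\eta)$, $Q=\Lambda q(\theta)$, and define on $V''$
$$
F_1(w)=\frac{f(z',\eta''+w)}{f(\eta)}e^{-P\cdot w},\qquad F_2(w)=\frac{g(\theta+Aw)}{g(\theta)}e^{-Q\cdot Aw}.
$$
Then $F_1$ is the Laplace transform of the image $\kappa$ of $e^{\eta''\cdot y}\nu_{z'}/f(\eta)$ under $y\mapsto y-P$. Since $z+Ay=\theta+A(y-P)$ and $\eta''=z''+A^tQ$, we obtain
\begin{equation}\label{phase}
f\star g(z)=f(\eta)g(\theta)e^{-Q\cdot AP}\int F_2\,d\kappa,\qquad \int F_2\,d\kappa=\sum_\beta\frac{\partial^\beta F_1(0)\,\partial^\beta F_2(0)}{\beta!}.
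\end{equation}
We now use \eqref{touch} for increments of length at most $1$, and (i), (ii) for longer ones. As $M\Lambda\le\gamma/h$, this gives
\begin{align*}
\log|F_1(w)|&\le C\min\{M\Lambda|w|^2,\ \gamma r|w|/h\}&&\text{for all }w,\\
\log|F_2(w)|&\le CM\Lambda h^2|w|^2&&\text{for }h|w|\le r/2.
\end{align*}
Given $k\ge1$, set
$$
\rho_1=\max\Big\{\sqrt{\frac k{M\Lambda}},\ \frac{kh}{\gamma r}\Big\},\qquad \rho_2=\frac1h\min\Big\{\sqrt{\frac k{M\Lambda}},\ \frac r2\Big\}.
$$
Then $|F_i|\le e^{Ck}$ on $B_{\rho_i}$, and $\rho_1\rho_2\ge k/(2\gamma)$. By the Cauchy estimates, the terms of the series in \eqref{phase} with $|\beta|=k$ contribute at most $C^kk!(\rho_1\rho_2)^{-k}\le(C\gamma)^k$. The constant term is $1$, so the sum lies within $1/2$ of $1$ if $c$ is small.

To finish, note that each of $|Q\cdot AP|$, $\big|\log|f(\eta)/f(z)|\big|$ and $\big|\log|g(\theta)/g(z)|\big|$ is at most $CM^2\eps\Lambda=C\eps^{1/3}\Lambda$.
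\end{proof}

\begin{definition}\rm
A symbol $f$ {\it has size} $\Lambda$ if $\log|f(z)|\le\Lambda(1+|z''|)$ for $|z'|\le8$, and $\sup_{B_1}\log|f|\ge-\Lambda$.
\end{definition}

A symbol of size $\Lambda$ also has every larger size, and $\|\log|f|\|_{L^1}\le C\Lambda$.

\begin{corollary}\label{mean}
There is $c_0>0$, depending only on $m$, such that the following hold for $\Lambda\ge1/c_0$.

$a)$ If $f,g$ have size $\Lambda$, $f\star g$ is entire and $\eps=h\Lambda\le c_0$, then
$$\big\|\log|f\star g|-\log|fg|\big\|_{L^1}\le C(1+\eps^{1/6}\Lambda).$$

$b)$ Let $n$ be a power of $2$, and let $f_1,f_2,f_4,\dots,f_n$ be symbols with $f_{2j}=f_j\star f_j$ and $\log|f_j(z)|\le j\Lambda(1+|z''|)$ for $|z'|\le8$. If $f_1$ has size $\Lambda$ and $\eps=hn\Lambda\le c_0$, then $f_n$ has size $Cn\Lambda$ and
$$\big\|n^{-1}\log|f_n|-\log|f_1|\big\|_{L^1}\le C(1+\eps^{1/6}\Lambda).$$
\end{corollary}

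\begin{proof}
$a)$ Proposition \ref{key} applies with $r=8$ and $9\Lambda$ in place of $\Lambda$. Since $\log|fg|\ge-C\Lambda$ on half of $B_1$, it shows that $\sup_{B_1}\log|f\star g|\ge-C\Lambda$. By Lemma \ref{facts} $c)$ and the definition of the product, $\log|f\star g|\le C\Lambda$ on $B_2$. So $\log|f\star g|$ and $\log|fg|$ have norm at most $C\Lambda$ in $L^2(B_1)$. By the Cauchy--Schwarz inequality, the exceptional set contributes at most $C\eps^{1/6}\Lambda$.

$b)$ Put $u_j=(j\Lambda)^{-1}\log|f_j|$, so that $\|u_1\|_{L^1}\le C$. As long as $\|u_j-u_1\|_{L^1}\le1$, the symbol $f_j$ has size $Cj\Lambda$. After decreasing $c_0$, part $a)$ then gives
$$\|u_{2j}-u_j\|_{L^1}\le C\big((j\Lambda)^{-1}+(\eps j/n)^{1/6}\big).$$
The sum of the right hand sides over $j=1,2,4,\dots,n/2$ is at most $C(\Lambda^{-1}+\eps^{1/6})$. This is less than $1$ for small $c_0$, and the result follows by induction.
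\end{proof}

Twisted products arise from the law \eqref{law} as follows. For $\nu\in H'(S_d)$ let $\hat\nu(\xi,\zeta)=\int e^{\xi\cdot t+\zeta\cdot x}d\nu(t,x)$. For $\zeta,x\in\n$ define $D_\zeta x\in\n$ by $(D_\zeta x)_{jk}=\sum_{i<j}\zeta_{ik}x_{ij}$, so that $\zeta\cdot(xx')=(D_\zeta x)\cdot x'$. Each $\alpha_s$ is diagonal and multiplicative, and hence
\begin{equation}\label{transform}
\widehat{\nu*\mu}(\xi,\alpha_s\zeta)=\int e^{\xi\cdot t+\zeta\cdot\alpha_sx}\,\hat\mu\big(\xi,\alpha_{s+t}(\zeta+D_\zeta\alpha_sx)\big)\,d\nu(t,x).
\end{equation}
On $U_d$ the same formula holds with $s=t=0$ and without the variable $\xi$.

\section{Convolution operators on $H(G)$ - the solvable case}

The next result characterizes the groups on which all non-trivial convolution operators are hypercyclic.

\begin{theorem}\label{solvable}
Let $G$ be a Stein group.

$a)$ If $G$ is simply connected and solvable, that is, biholomorphic to $\C^N$, then every non-trivial convolution operator on $H(G)$ is weakly mixing, and in particular hypercyclic.

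$b)$ Otherwise, some non-trivial convolution operator on $H(G)$ is not hypercyclic.
\end{theorem}

We work on $S_d$. Fix $\mu\in H'(S_d)\setminus\C\delta_e$ and $R\ge1$. For an integer $n\ge1$ and $\lambda>0$, we say that the pair $(n,\lambda)$ is {\it separating} if no $\nu\in H'(S_d)$ satisfies
\begin{equation}\label{sep}
\|\nu\|_R\le1,\qquad\|\nu*\mu^n\|_R\le1,\qquad\sup_{B_R}|\hat\nu|\ge e^{-\lambda}.
\end{equation}
The theorem will follow by duality once we find separating pairs with $\lambda/n$ arbitrarily large. This is done in Lemmas \ref{slow} and \ref{fast}, according to how strongly the growth of $\hat\mu$ depends on $\zeta$. We first set some notation.

For $\ell\in\R$ let $(\omega_\ell\zeta)_{ij}=e^{-(j-i)\ell}\zeta_{ij}$. This is $\alpha_s$ for $s=(\ell,2\ell,\dots,d\ell)$. Given a {\it center} $\xi_*\in\C^d$, a {\it level} $\ell$, and $a,b,L>0$, we attach to $\nu\in H'(S_d)$ the symbol
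\begin{equation}\label{symbol}
[\nu](z)=\hat\nu(\xi_*+az_2,\ b\,\omega_\ell\alpha_{Lz_1}z_3),\qquad z'=z_1\in\C^d,\quad z''=(z_2,z_3)\in\C^d\times\n.
\end{equation}
Apply \eqref{transform} with $\alpha_s=\omega_\ell\alpha_{Lz_1}$ and $y=(y_2,y_3)=(at,b\,\alpha_sx)$. We get $[\nu*\nu']=[\nu]\star[\nu']$, where
$$
A_zy=\Big(\frac{y_2}{aL},\ 0,\ \frac{D_{z_3}y_3}{b}\Big),\qquad h=\frac{C}{\min\{aL,b\}}.
$$

Next, write $w=(\xi,\zeta)$ and define, for $\lambda\ge1$ and $\ell\ge0$,
\begin{gather*}
\Phi_\ell(\lambda)=\max_{|w|\le1}\log|\hat\mu(\lambda\xi,\lambda\omega_\ell\zeta)|,\\
\Psi(\lambda)=\lambda\sup_{\lambda'\ge\lambda}\frac{\Phi_0(\lambda')}{\lambda'},\qquad \varphi(\ell)=\limsup_{\lambda\to\infty}\frac{\Phi_\ell(\lambda)}{\Psi(\lambda)}.
\end{gather*}
Since $\hat\mu$ is non-constant and of exponential type, $\Psi$ is finite and tends to infinity. Both $\Psi(\lambda)/\lambda$ and $\varphi$ are non-increasing. By looking at points $\lambda'$ where the supremum is almost attained, we see that $\varphi(0)=1$. Also $\Phi_\ell(e^{d\ell}\lambda)\ge\Phi_0(\lambda)$, and so $\varphi(\ell)\ge e^{-d\ell}>0$. Thus, for fixed $\ell$, the number
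$$\Lambda=\varphi(\ell)\Psi(\lambda)$$
tends to infinity with $\lambda$, and for all large $\lambda$ we have
\begin{equation}\label{growth}
\log|\hat\mu(\lambda\xi,\lambda\omega_\ell\zeta)|\le2\Lambda\max\{1,|w|\}\qquad\text{for all }w.
\end{equation}

\begin{lemma}\label{powers}
Suppose that \eqref{growth} holds, $\Lambda\ge1$ and $n\Lambda\le K\lambda$. Then, for $1\le j\le n$,
$$\log|\widehat{\mu^j}(\lambda\xi,\lambda\omega_{\ell+18K}\zeta)|\le Cj\Lambda(1+|w|).$$
\end{lemma}

\begin{proof}
Let $\tau=6\Lambda/\lambda$. By Lemma \ref{facts} $c)$, $\mu$ is represented by a measure of total variation at most $e^{C\Lambda}$ on the set where all entries of $t$ and $\omega_\ell x$ have modulus at most $\tau$. Let $(t,x)$ be the product of $j$ points $(t^{(i)},x^{(i)})$ of this set. The entries of $t$ are bounded by $j\tau$, and
$$I+x=\prod_i(I+\alpha_{s_i}x^{(i)}),\qquad s_i=t^{(1)}+\dots+t^{(i-1)}.$$
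The entries of $\omega_{\ell+3n\tau}\alpha_{s_i}x^{(i)}$ are bounded by $\tau e^{-n\tau}\le1/n$. Hence those of $\omega_{\ell+3n\tau}x$ are bounded by $(1+d\tau e^{-n\tau})^j-1\le Cj\tau$. Since $3n\tau\le18K$, the estimate follows.
\end{proof}

In the first case we show that $\mu^n$ is too large to be a quotient of two bounded functionals.

\begin{lemma}\label{slow}
Suppose that for each $J>0$ there is $\ell\ge0$ with $\varphi(\ell+J)\ge\varphi(\ell)/2$. Then there are separating pairs with $\lambda/n$ arbitrarily large.
\end{lemma}

\begin{proof}
Choose, in this order, a large number $K\ge\max\{R,\Psi(1)\}$, a much larger number $L$, the number $J=2(36K+16L+\log L)$, and $\ell$ as in the hypothesis. There are arbitrarily large $\lambda$ for which \eqref{growth} holds and $\Phi_{\ell+J}(\lambda)\ge\Lambda/3$. Since $\Lambda\le K\lambda$, there is a power of two $n$ with
$$K\lambda\le n\Lambda\le2K\lambda.$$
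Note that $\lambda/n\ge\Lambda/(2K)\to\infty$. Suppose that $\nu$ satisfies \eqref{sep}, and let $\sigma=\nu*\mu^n$.

We use the symbols \eqref{symbol} with center $0$, level $\ell+J/2$, $a=2\lambda$, $b=2\lambda L$ and the chosen $L$. Then $hn\Lambda\le CK/L$. By the choice of $J$, for $|z_1|\le8$ the second argument in \eqref{symbol} equals $2\lambda\omega_{\ell+36K}\zeta$ with $|\zeta|\le|z_3|$. So, for $|z_1|\le8$ and $j\le n$, Lemma \ref{powers} and \eqref{sep} give
$$
\log|[\mu^j]|\le Cj\Lambda(1+|z''|),\qquad \log|[\nu]|,\ \log|[\sigma]|\le CR\lambda|z''|.
$$
Taking $z_1=0$ we also get, for large $\lambda$,
$$\sup_{B_{1/2}}\log|[\mu]|\ge\Phi_{\ell+J}(\lambda)\ge\Lambda/3,\qquad\sup_{B_1}\log|[\nu]|\ge-\lambda.$$
Thus $[\mu]$ has size $C\Lambda$, and $[\nu]$ has size $CR\lambda\le Cn\Lambda$. We apply Corollary \ref{mean} $b)$ to the symbols $[\mu^j]$, and then part $a)$ to $[\sigma]=[\nu]\star[\mu^n]$. This yields
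$$
n\big\|\log^+|[\mu]|\big\|_{L^1}\le\big\|\log^+|[\sigma]|\big\|_{L^1}+\big\|\log|[\nu]|\big\|_{L^1}+Cn\big(1+(K/L)^{1/6}\Lambda\big).
$$
By the sub-mean value inequality the left side is at least $n\Lambda/C$. The first two terms on the right are at most $CR\lambda$. Dividing by $n\Lambda$,
$$1\le C\big(R/K+1/\Lambda+(K/L)^{1/6}\big).$$
This is false when $K$, $L/K$ and $\lambda$ are large enough.
\end{proof}

In the second case we find a scale at which the growth of $\widehat{\mu^n}$ depends on $\zeta$, while that of the transform of a bounded functional does not.

\begin{lemma}\label{fast}
Suppose that there is $J>0$ with $\varphi(\ell+J)<\varphi(\ell)/2$ for all $\ell\ge0$. Then there are separating pairs with $\lambda/n$ arbitrarily large.
\end{lemma}

\begin{proof}
{\it Step 1: a limit function for $\mu$.} For each integer $k\ge1$ choose $\lambda_k\ge e^{2dk}$ such that $\Lambda_k=\varphi(k)\Psi(\lambda_k)\ge k$, \eqref{growth} holds with $\ell=k$, and
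$$\Phi_k(\lambda_k)\ge\tfrac34\Lambda_k,\qquad\Phi_{k+J}(\lambda_k)\le\tfrac12\Lambda_k.$$
We have $\Lambda_k/\lambda_k\le\varphi(k)\Psi(1)\to0$. Restricting $k$ to a subsequence, the functions $\Lambda_k^{-1}\log|\hat\mu(\lambda_k\xi,\lambda_k\omega_k\zeta)|$ converge in $L^1_{loc}$ to a plurisubharmonic function $u$.

This function depends on $\zeta$. Indeed, $u\le1/2$ where $|(\xi,\omega_{-J}\zeta)|<1$. If $u$ depended only on $\xi$, then $u\le1/2$ on $B_1$. The same would hold on the closed ball, since $\max_{|w|\le\rho}u$ is convex in $\log\rho$. By Hartogs' lemma, this contradicts $\Phi_k(\lambda_k)\ge\frac34\Lambda_k$.

So, for $\xi$ in a set of positive measure, $u(\xi,\cdot)$ is not almost everywhere constant. By countable additivity we can then find $\beta\ge1$, $y_0\in\R$, $\gamma>0$ and a bounded set $E\subset\C^d$ of positive measure with the following property.
\begin{itemize}
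\item[$(*)$] For each $\xi\in E$, the function $\chi_\xi(z_1,z_3)=u(\xi,\beta\alpha_{z_1}z_3)$ is greater than $y_0+\gamma$ on one subset of $\{|(z_1,z_3)|<1/2\}$ and smaller than $y_0-\gamma$ on another, both of measure at least $\gamma$.
\end{itemize}
Let $\eta\in(0,1/2)$ be small. From now on $C'$ denotes constants that may depend on $\mu$, $R$ and the data in $(*)$, but not on $\eta$, on $k$, or on the functionals $\nu_k$ below. For large $k$ choose a power of two $n_k$ with
$$\eta^2\lambda_k\le n_k\Lambda_k\le2\eta^2\lambda_k.$$
Then $\lambda_k/n_k\to\infty$. If the lemma fails, then for all large $k$ some $\nu_k$ satisfies \eqref{sep} for the pair $(n_k,\lambda_k)$. Put $\sigma_k=\nu_k*\mu^{n_k}$.

\smallskip
{\it Step 2: limit functions for $\nu_k$ and $\sigma_k$.} We have
\begin{equation}\label{vk}
v_k(w):=\lambda_k^{-1}\log|\hat\nu_k(\lambda_k\xi,\lambda_k\omega_k\zeta)|\le CR(|\xi|+e^{-k}|\zeta|).
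\end{equation}
On any fixed neighborhood of $0$, the supremum of $v_k$ is at least $-1$ for large $k$. Along a subsequence, $v_k\to v$ in $L^1_{loc}$, with $v(0)\ge-1$ and $v\le CR|\xi|$. By Liouville's theorem for plurisubharmonic functions, $v$ depends only on $\xi$. In the same way $\sigma_k$ gives a limit $v^*(\xi)$, possibly identically $-\infty$. We may also assume that $n_k\Lambda_k/\lambda_k\to\kappa\ge\eta^2$.

Consider the points $\xi_0\in E$ such that $E$ fills at least half of $\xi_0+B_{\eta/2}$. By Lebesgue's density theorem, they form a set of measure at least $|E|/2$ when $\eta$ is small. Apply Lemma \ref{good} to a rescaling of $v$, with an exceptional set of measure less than $|E|/2$. We obtain one of these points $\xi_0$, and $t_0\in\C^d$, such that $|v(\xi_0)|,|t_0|\le C'$ and
\begin{equation}\label{flat}
\tilde v(\xi):=v(\xi_0+\xi)-v(\xi_0)-\re\, t_0\cdot\xi\le C'|\xi|^2\qquad(|\xi|\le1).
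\end{equation}
Let $\nu_k'$ and $\sigma_k'$ be obtained from $\nu_k$ and $\sigma_k$ by convolving on the left with $e^{\lambda_k(t_0\cdot\xi_0-v(\xi_0))}\delta_{(-t_0,0)}$. We still have $\sigma_k'=\nu_k'*\mu^{n_k}$.

\smallskip
{\it Step 3: the symbols.} We use \eqref{symbol} with center $\lambda_k\xi_0$, level $k$, $a=\eta\lambda_k$, $b=\beta\lambda_k$ and $L=1$. Thus $h=C/(\eta\lambda_k)$. Let $f_k=[\nu_k']$ and $g_k=[\mu^{n_k}]$. Then
$$
\lambda_k^{-1}\log|f_k(z)|=v_k(\xi_0+\eta z_2,\beta\alpha_{z_1-t_0}z_3)-v(\xi_0)-\eta\re\, t_0\cdot z_2,
$$
which tends to $\tilde v(\eta z_2)$ in $L^1_{loc}$. For $|z_1|\le8$ and large $k$ it follows that
$$
\log|f_k(z)|\le C'\lambda_k\big(\eta^2+\min\{\eta^2|z''|^2,\ \eta|z''|\}\big).
$$
Here we used Hartogs' lemma and \eqref{flat} for $|z''|\le1/\eta$, and \eqref{vk} for $|z''|\ge1/\eta$. Since $1/h=\eta\lambda_k/C$, there is $r\ge8$, {\it independent of $\eta$ and $k$}, for which $f_k$ satisfies condition (i) of Proposition \ref{key} with $\Lambda=C'\eta^2\lambda_k$. Moreover $\tilde v(0)=0$, so the mean of $\tilde v(\eta z_2)$ over $B_1$ is non-negative. Hence $f_k$ also satisfies (iii) for large $k$.

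By Lemma \ref{powers} with $K=1$,
$$\log|[\mu^j](z)|\le C'j\Lambda_k(1+|z''|)\qquad(|z_1|\le r,\ j\le n_k).$$
In addition, $\Lambda_k^{-1}\log|[\mu]|$ converges in $L^1_{loc}$ to
$$\chi(z):=\chi_{\xi_0+\eta z_2}(z_1,z_3).$$
By $(*)$, $\chi>y_0$ on a subset of $B_1$ of positive measure, so $[\mu]$ has size $C'\Lambda_k$ for large $k$. As $hn_k\Lambda_k\le C\eta$, Corollary \ref{mean} $b)$ applies when $\eta$ is small. It gives
\begin{equation}\label{gk}
\limsup_k\big\|(n_k\Lambda_k)^{-1}\log|g_k|-\chi\big\|_{L^1}\le C'\eta^{1/6},
\end{equation}
and $g_k$ satisfies (ii) and (iii) of Proposition \ref{key} with $\Lambda=C'\eta^2\lambda_k$.

\smallskip
{\it Step 4: conclusion.} We apply Proposition \ref{key} to $f_k\star g_k=[\sigma_k']$, with $\eps=C'\eta$ and $\Lambda\le C'n_k\Lambda_k$. Set
$$\psi_k=(n_k\Lambda_k)^{-1}\big(\log|[\sigma_k']|-\log|f_k|\big).$$
Together with \eqref{gk} and Chebyshev's inequality, the proposition shows that, for small $\eta$ and large $k$, we have $|\psi_k-\chi|\le\gamma/2$ on $B_1$ outside a set of measure $C'\eta^{1/6}$. Along a subsequence, $\psi_k$ tends almost everywhere to
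$$\psi=\kappa^{-1}(v^*-v)(\xi_0+\eta z_2),$$
which depends only on $z_2$. By Fatou's lemma, the set $\{z\in B_1:|\psi-\chi|>\gamma\}$ has measure at most $C'\eta^{1/6}$. On the other hand, $\xi_0+\eta z_2\in E$ for at least half of the ball $|z_2|<1/2$. By $(*)$ and Fubini's theorem, the same set has measure at least $\gamma/C$. For small $\eta$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{solvable}]
$a)$ By Proposition \ref{reduction} we may assume that $G=S_d$ and $T=T_\mu$ with $\mu$ as above. Let $f_1,f_2,g_1,g_2$ be polynomials in $(t,x)$. By \eqref{law}, their right translates are polynomials of bounded degree in $t$, $x$ and the functions $e^{t_i-t_j}$. They therefore span a finite dimensional $T$-invariant space $W$.

The values of $\nu\in H'(G)$ on a basis of $W$ are fixed linear combinations of derivatives of $\hat\nu$ at finitely many points. Hence, for every large $R$, there is a constant $M$ such that
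$$|\nu(g_i-T^nf_i)|\le M^n\sup_{B_R}|\hat\nu|\qquad(\nu\in H'(G),\ n\ge1,\ i=1,2).$$
Given $\theta>0$, one of Lemmas \ref{slow} and \ref{fast} provides a separating pair with $M^ne^{-\lambda}<\theta$.

Consider the seminorm $\max\{\|f\|_R,\|g\|_R\}$ on $H(G)^2$. By the Hahn--Banach theorem, the distance from $(f_i,g_i)$ to the graph of $T^n$ equals
$$\sup\big\{|\nu(g_i-T^nf_i)|:\ \|\nu\|_R+\|\nu*\mu^n\|_R\le1\big\}\le M^ne^{-\lambda}<\theta.$$
So there are $F_1,F_2\in H(G)$ with $\|F_i-f_i\|_R<\theta$ and $\|T^nF_i-g_i\|_R<\theta$. Since the polynomials are dense, $T\oplus T$ is topologically transitive, and thus hypercyclic.

$b)$ In this case $G$ has an element $g\ne e$ of finite order. The right translation $T_{\delta_g}$ is non-trivial because $H(G)$ separates points, and all its orbits are finite.
\end{proof}

\begin{remark}\rm\label{link}
Let $\phi(t,z)=(t+1,Az)$ on $\C\times\C^{N-1}$, where $A=e^B$ is any invertible matrix. For the group law $(t,z)(t',z')=(t+t',e^{t'B}z+z')$, the map $\phi$ and the ordinary translations in $z$ are right translations. Therefore every non-scalar element of the algebra generated by $C_\phi$, $C_\phi^{-1}$ and the ordinary convolution operators in $z$ is hypercyclic. For diagonal $A$, the monomials $C_\phi\circ D_z^\alpha$ of this algebra are among the operators shown to be mixing in \cite[Theorem 3.4 $b)$]{MPS}.
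\end{remark}

\section{The nilpotent case}

Surjectivity singles out a smaller class of groups.

\begin{theorem}\label{nilpotent}
Let $G$ be a Stein group.

$a)$ If $G$ is simply connected and nilpotent, then every non-zero convolution operator on $H(G)$ is surjective.

$b)$ For such $G$, every non-trivial convolution operator on $H(G)$ is chaotic and strongly mixing in the Gaussian sense.

$c)$ For any other $G$, some non-zero convolution operator on $H(G)$ is not surjective.
\end{theorem}

The first two parts rest on the following division estimate.

\begin{lemma}\label{division}
Let $R\ge1$, and let $\mathcal M\subset H'(U_d)$ satisfy $\sup_{\mu\in\mathcal M}\|\mu\|_R<\infty$ and $\inf_{\mu\in\mathcal M}\sup_{B_1}|\hat\mu|>0$. Then there are $R'$ and $C'$ such that
$$\|\nu\|_{R'}\le C'\|\nu*\mu\|_R\qquad(\nu\in H'(U_d),\ \mu\in\mathcal M).$$
\end{lemma}

\begin{proof}
By homogeneity it suffices to bound $\|\nu\|_{R'}$ when $\nu\neq0$ and $\sigma=\nu*\mu$ satisfies $\|\sigma\|_R\le1$. Let $\eps>0$ be a small number that depends only on $d$, and put
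$$\rho_{ij}=\eps(R/\eps^2)^{j-i}\qquad(i<j).$$
Then $\rho_{ij}\ge R/\eps$ and $\rho_{ij}\rho_{jk}=\eps\rho_{ik}$. An array $r=(r_{ij})_{i<j}$ will be called {\it admissible} if $r_{ij}\ge\rho_{ij}$ and $r_{ij}r_{jk}\le\eps r_{ik}$. In this proof $r\zeta$ and $z/r$ are taken entry by entry.

\smallskip
{\it Claim. For each admissible $r$ there is $\lambda_0$, independent of $\nu$ and of $\mu\in\mathcal M$, with the following property. If $\lambda\ge\lambda_0$, $a\in\R$ and $f(z)=e^{-a}\hat\nu(\lambda z/r)$ has size $\lambda$, then $\log|\hat\nu(\zeta)|\le\lambda/4$ whenever $|r\zeta|\le\lambda/2$.}

\smallskip
Here $V'=0$ and $V''=\n$. Let $g(z)=\hat\mu(\lambda z/r)$. By \eqref{transform} we have $f\star g(z)=e^{-a}\hat\sigma(\lambda z/r)$, with
$$(A_zy)_{jk}=\frac1\lambda\sum_{i<j}\frac{r_{ij}r_{jk}}{r_{ik}}z_{ik}y_{ij},\qquad h=\frac{C\eps}\lambda.$$
Since $r_{ij}\ge R/\eps$, the symbol $g$ has size $C\eps\lambda$ for large $\lambda$, uniformly in $\mu\in\mathcal M$. For the same reason $\log|\hat\sigma(\lambda z/r)|\le C\eps\lambda$ on $B_1$. In Corollary \ref{mean} $a)$ the factor $e^{-a}$ cancels, and we obtain
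$$\big\|\log^+|\hat\nu(\lambda z/r)|\big\|_{L^1}\le C(1+\eps^{1/6}\lambda).$$
The claim follows from the sub-mean value inequality, if $\eps$ is small and $\lambda_0$ is large.

Replacing $R$ by a larger number in the definition of $\rho$, we find an admissible $r$, depending on $\nu$, such that
\begin{equation}\label{type}
\log|\hat\nu(\zeta)|\le|r\zeta|+O(1).
\end{equation}
The claim then applies with $a=0$ and every large $\lambda$. Taking $\lambda=2|r\zeta|$, we see that \eqref{type} holds with $r/2$ in place of $r$. It thus holds with $r'=\max\{r/2,\rho\}$. This array is again admissible, because $r'_{ij}r'_{jk}$ either equals $\rho_{ij}\rho_{jk}$ or is at most $r_{ij}r_{jk}/2$. After finitely many steps we conclude that
$$\log|\hat\nu(\zeta)|\le\tfrac12|\rho\zeta|+O(1).$$

Consequently, $\log|\hat\nu(\zeta)|-|\rho\zeta|$ attains its maximum $a$ at some point $\zeta_0$. We use the claim once more, with this $a$, with $r=\rho$ and with $\lambda=\max\{\lambda_0,2|\rho\zeta_0|\}$. The symbol $f$ has size $\lambda$, since $\log|f(z)|\le\lambda|z|$ and $|f(\rho\zeta_0/\lambda)|\ge1$. Hence $a+|\rho\zeta_0|\le\lambda/4$, which implies $a\le\lambda_0/4$. So $|\hat\nu(\zeta)|\le e^{\lambda_0/4}e^{|\rho\zeta|}$ for all $\zeta$, and Lemma \ref{facts} $c)$ ends the proof.
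\end{proof}

\begin{proof}[Proof of Theorem \ref{nilpotent}]
By Proposition \ref{reduction}, in $a)$ and $b)$ we may take $G=U_d$.

$a)$ Apply Lemma \ref{division} with $\mathcal M=\{\mu\}$ and every large $R$, and then Theorem \ref{onto}.

$b)$ Let $T=T_\mu$ be non-trivial and let $D\subset\T$ be dense. Suppose that $\nu\in H'(G)$ vanishes on $\ker(T-z)$ for every $z\in D$. We will show that $\nu=0$.

By $a)$ and the open mapping theorem, for each $z\in D$ there is $\nu_z\in H'(G)$ with
\begin{equation}\label{resolvent}
\nu=\nu_z\circ(T-z).
\end{equation}
Since $\hat\mu$ is not constant, Lemma \ref{division} applies to $\mathcal M=\{\mu-z\delta_e:z\in\T\}$. It shows that $\|\nu_z\|_{R'}$ is bounded on $D$ for some $R'$. By weak$^*$ compactness, \eqref{resolvent} has a solution with the same bound for every $z\in\T$. The solution is unique because $T-z$ is onto, so $z\mapsto\nu_z$ is weak$^*$ continuous.

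The Fourier coefficients $\tau_k=\frac1{2\pi}\int_\T z^k\nu_z\,|dz|$ form an equicontinuous family. By \eqref{resolvent},
$$\tau_0\circ T-\tau_1=\nu,\qquad\tau_k\circ T=\tau_{k+1}\quad(k\ne0).$$
Let $f$ be a hypercyclic vector for $T$, which exists by Theorem \ref{solvable}. The sequence $\tau_1(T^nf)=\tau_{n+1}(f)$ is bounded, and therefore $\tau_1=0$. Also $\tau_0(f)=\tau_{-n}(T^nf)$, and this tends to $0$ along any sequence for which $T^nf\to0$. Thus $\tau_0$ vanishes on the dense set of hypercyclic vectors. Hence $\tau_0=0$ and $\nu=0$.

By the Hahn--Banach theorem, $T$ satisfies the hypothesis of Theorem \ref{BM}. Taking for $D$ the set of roots of unity, we see that its periodic points are dense as well.

$c)$ If $g\neq e$ has finite order $k$, then the range of $T_{\delta_g}-I\ne0$ is annihilated by $\sum_{j<k}\delta_{g^j}$, and so it does not contain the constant $1$. It remains to treat a simply connected solvable group which is not nilpotent. By Engel's theorem, its Lie algebra contains elements $X$ and $Y\ne0$ with $[X,Y]=Y$. The corresponding subgroup is closed and simply connected. By Proposition \ref{reduction} we may therefore assume that $G=\C^2$, with
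$$(t,x)(t',x')=(t+t',x+e^tx'),\qquad X=\partial_t,\quad Y=e^t\partial_x.$$
We identify left invariant differential operators with their functionals, which have finite norm on every compact neighborhood of $e$.

Let $X_j=X+jY$, so that $X_jY^k=Y^k(X_j+k)$. We will construct an operator of infinite order having a left factor $X_j-n_j$ for every $j\ge1$. Choose compact neighborhoods $K_j$ of $e$ such that all products $K_1\cdots K_j$ lie in one compact set $K$. Put $Q_0=I$. Given $Q_{j-1}$, write it as $\sum_{k=0}^{m}Y^kq_k(X_j)$ with polynomials $q_k$, and define
$$P_j=\prod_{k=0}^m\Big(I-\frac{X_j+k}{n_j}\Big),\qquad Q_j=Q_{j-1}P_j.$$
Here $n_j$ is a positive integer so large that $\|P_j-I\|_{K_j}\le4^{-j}$. The commutation rule shows that $Q_j=(X_j-n_j)Q_j'$ for some left invariant differential operator $Q_j'$.

The product $\mu=P_1*P_2*\cdots$ converges in the norm $\|\cdot\|_K$. We have $\|\mu-\delta_e\|_K\le\exp(1/3)-1<1$, so $\mu\ne0$. Moreover,
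$$\mu=(X_j-n_j)*\mu_j,\qquad\mu_j=Q_j'*P_{j+1}*P_{j+2}*\cdots,\qquad\|\mu_j\|_K<\infty.$$
Now define
$$\nu_j(f)=\int_0^{2\pi i}e^{-n_js}f\big(s,j(e^s-1)\big)\,ds.$$
The path of integration is an integral curve of $X_j$. It joins the identity to $g=(2\pi i,0)$, a point that does not depend on $j$. Hence $\nu_j*(X_j-n_j)=\delta_g-\delta_e$, and all the functionals $\nu_j*\mu=(\delta_g-\delta_e)*\mu_j$ have finite norm on $K\cup gK$.

If $T_\mu$ were surjective, Theorem \ref{onto} would give one polydisc, of radius $R$ say, on which every $\nu_j$ has finite norm. But the functions $f_l=e^{(n_j-l)t}x^l$ satisfy
$$\nu_j(f_l)=2\pi i\,j^l,\qquad\|f_l\|_R\le e^{n_jR}(Re^R)^l.$$
For $j>Re^R$, letting $l\to\infty$ gives a contradiction.
\end{proof}

The following table gathers Theorems \ref{solvable} and \ref{nilpotent}. Each entry says whether the property holds for all non-trivial convolution operators on $H(G)$.

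\bigskip
\begin{center}
\begin{tabular}{l|c|c|c}
$G$ & Hypercyclic & Surjective & Chaotic\\ \hline
$\C^N$, nilpotent law & Yes & Yes & Yes\\ \hline
$\C^N$, any other law & Yes & No & Open\\ \hline
Any other Stein group & No & No & No
\end{tabular}
\end{center}
\bigskip

For the groups in the middle row our arguments do not decide whether all these operators are chaotic, mixing or frequently hypercyclic. We end with the consequences for real groups.

\begin{corollary}\label{real}
Let $G_0$ be a connected, simply connected solvable real Lie group. Every continuous linear operator on $C^\infty(G_0)$ that commutes with left translations and is not a multiple of the identity is weakly mixing. If $G_0$ is nilpotent, it is also chaotic and strongly mixing in the Gaussian sense.
\end{corollary}

\begin{proof}
The operator is $T_\mu$ for a compactly supported distribution $\mu\notin\C\delta_e$. Let $G$ be the simply connected group whose Lie algebra is the complexification of that of $G_0$. Suitable canonical coordinates of the second kind identify $G_0\subset G$ with $\R^N\subset\C^N$ \cite[Section 3.18]{Var}. Polynomials are dense in $C^\infty(\R^N)$, so the restriction $H(G)\to C^\infty(G_0)$ has dense range. It follows that $\mu$ defines a non-trivial convolution operator on $H(G)$. The restriction intertwines the two operators, and the three properties in the statement pass through continuous linear intertwining maps of dense range.
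\end{proof}

\end{document}
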